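\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ai}{\mathrm{Ai}}

\title{A short proof of the classification of threefold symmetric\\
Hahn-classical multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Loureiro and Van Assche which describes the
threefold symmetric $2$-orthogonal polynomials whose derivatives are again
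$2$-orthogonal. One comparison of coefficients shows that these sequences are
parametrized by pairs of arithmetic progressions without zero terms, and
differentiation merely shifts the progressions. The four families, their recurrence
coefficients, the Pearson equation and the third order differential equation are all
read off from this description. The moments come from the vanishing of an $n$th
difference, and they identify the weights on the $3$-star with no differential equation
to solve.
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

This paper is about multiple orthogonal polynomials of type II, for two functionals and
with indices on the step-line, which are threefold symmetric and remain multiple
orthogonal after differentiation. The latter requirement is the \emph{Hahn property}.
For a single functional and the usual symmetry it leads to the Hermite and Gegenbauer
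polynomials. In the threefold symmetric setting it leads to four families. Loureiro and
Van Assche \cite{LVA} characterized them by their recurrence coefficients, by a Pearson
equation and by a differential equation, and found their weights on a star with three
rays. Our aim is a simpler proof of this characterization.

For a linear functional $u$ on the complex polynomials we write
$(u)_n=\langle u,x^n\rangle$, and we put $\langle gu,f\rangle=\langle u,gf\rangle$ and
$\langle u',f\rangle=-\langle u,f'\rangle$ for polynomials $f,g$. A sequence
$\{P_n\}_{n\geqslant0}$ of monic polynomials with $\deg P_n=n$ is a
\emph{$2$-orthogonal polynomial sequence} ($2$-OPS) for $(u_0,u_1)$ if, for $j=0,1$ and
$m\geqslant0$,
\begin{equation}\label{orth}
 \langle u_j,x^mP_n\rangle=0\quad(n>2m+j),\qquad \langle u_j,x^mP_{2m+j}\rangle\neq0 .
\end{equation}
The functionals determine the sequence. Indeed, if $P_n^*-P_n=\sum_{i<n}c_iP_i$ for a
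second such sequence, and $2m+j$ is the least index with $c_{2m+j}\neq0$, then applying
$x^mu_j$ contradicts \eqref{orth}. By the extension of Favard's theorem in \cite{Mar89},
$\{P_n\}_{n\geqslant0}$ is a $2$-OPS if and only if
\begin{equation}\label{favard}
 P_{n+1}=(x-\beta_n)P_n-\alpha_nP_{n-1}-\gamma_{n-1}P_{n-2},\qquad n\geqslant0,
\end{equation}
with $P_{-1}=P_{-2}=0$ and $\gamma_n\neq0$ for $n\geqslant1$. One may then take for
$u_0,u_1$ the functionals defined by $\langle u_j,P_n\rangle=\delta_{j,n}$, and we always
do so.

The four families go back to Douak and Maroni \cite{DM92}, who reduced a nonlinear
system for the recurrence coefficients to a Riccati equation. The Pearson equation is
from \cite{DM95}, and the differential equation is from \cite{DM97}. In \cite{LVA} the
recurrence coefficients are derived from the Pearson equation, and the converse is proved
by a series of inductions on the expansion of $xP_{n+1}'$ in the basis of derivatives.
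The weights are found there by solving second order differential equations under boundary
conditions.

The work closest to our approach is that of Ben Cheikh and Ben Romdhane \cite{BCBR}. They
characterized the symmetric Hahn-classical $d$-orthogonal polynomials by generating
functions $G((d+1)xt-t^{d+1})$ and by recurrence-differential equations; see also
\cite{BRG}. Our formula \eqref{explicit} is the coefficient form of such a generating
function and \eqref{ladder} is such an equation, so neither is new. Mesk and Zahaf
\cite{MZ1,MZ2} studied recurrence relations for the polynomials generated by
$F(xt-R(t))$, and a vanishing second difference like ours appears in \cite{MZ1} for
ordinary orthogonality. Multiple orthogonal polynomials whose moments are ratios of
Pochhammer symbols, including the cubic components of the present families, are treated
in \cite{LL1,LL2,Lima}.

The simplification offered here is that, for polynomials written as in \eqref{explicit},
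the whole recurrence relation is \emph{equivalent} to the single linear identity
\eqref{key}. Necessity, sufficiency and the regularity conditions are therefore obtained
together, with no functionals, no generating function and no nonlinear system. Each
further characterization is then a relation which the explicit solution satisfies and
which has at most one solution.

Section~\ref{sec:sym} contains this identity. Section~\ref{sec:Hahn} contains the
classification (Theorem~\ref{thm:main}), the other characterizations
(Theorem~\ref{thm:char}) and the weights (Theorem~\ref{thm:weights}), followed by the
individual cases. Together these give the characterization in \cite[Section~3]{LVA}.
Besides \eqref{favard}, we quote only standard facts on special functions (three
tabulated integrals and the behavior of the integrands at the endpoints) and
Proposition~\ref{prop:zeros}, which serves only to locate the zeros. No result of
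\cite{LVA} is used. The asymptotic bound for the zeros of general recurrences in
\cite[Section~2]{LVA} is a separate result, which we neither need nor reprove.

\section{Threefold symmetric $2$-orthogonal polynomial sequences}\label{sec:sym}

Throughout, $\omega=\e^{2\pi i/3}$.

\begin{definition}
The sequence $\{P_n\}_{n\geqslant0}$ is \emph{threefold symmetric} if
$P_n(\omega x)=\omega^nP_n(x)$ for all $n$, that is, if $P_n$ contains only the powers
$x^{n-3k}$.
\end{definition}

For such a sequence the terms with $\beta_n$ and $\alpha_n$ in \eqref{favard} must
vanish. The threefold symmetric $2$-OPS are therefore the solutions of
\begin{equation}\label{rec}
 P_{n+2}=xP_{n+1}-\gamma_nP_{n-1}\quad(n\geqslant1),\qquad P_0=1,\quad P_1=x,\quad P_2=x^2,
\end{equation}
with all $\gamma_n\neq0$. By induction,
\begin{equation}\label{ends}
 P_{3m}(0)=(-1)^m\gamma_1\gamma_4\cdots\gamma_{3m-2}\neq0,\qquad
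 P_n(x)=x^n-(\gamma_1+\dots+\gamma_{n-2})x^{n-3}+\cdots .
\end{equation}

\begin{proposition}[{\cite[Theorem 2.2]{BR}}]\label{prop:zeros}
If all $\gamma_n>0$ in \eqref{rec}, then $P_n$ has $\lfloor n/3\rfloor$ distinct positive
zeros. By symmetry, all its zeros then lie on the three rays $\omega^l[0,\infty)$,
$l=0,1,2$.
\end{proposition}

Given nonzero complex numbers $s=\{s_n\}_{n\geqslant1}$, consider the monic threefold
symmetric polynomials
\begin{equation}\label{explicit}
 P_n(x;s)=\sum_{0\leqslant 3k\leqslant n}\frac{(-1)^k\,n!}{3^k\,k!\,(n-3k)!}\,
 \frac{x^{n-3k}}{s_{n-1}s_{n-2}\cdots s_{n-2k}},
\end{equation}
where an empty product equals $1$. We determine when they are $2$-orthogonal.

\begin{definition}
A sequence $\{r_n\}_{n\geqslant2}$ of complex numbers is \emph{admissible} if no term is
zero and both $r_2,r_4,r_6,\dots$ and $r_3,r_5,r_7,\dots$ are arithmetic progressions.
\end{definition}

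\begin{lemma}\label{lem:key}
The sequence $\{P_n(\cdot;s)\}_{n\geqslant0}$ is a $2$-OPS if and only if
$s_n=r_{3n+1}$, $n\geqslant1$, for an admissible sequence $\{r_n\}_{n\geqslant2}$. In that
case
\begin{equation}\label{gamma}
 \gamma_1=\frac{2}{s_1s_2},\qquad
 \gamma_n=\frac{n(n+1)\,r_n}{s_{n-1}s_ns_{n+1}}\quad(n\geqslant2).
\end{equation}
\end{lemma}

\begin{proof}
Since $P_3(x;s)=x^3-2/(s_1s_2)$, relation \eqref{rec} holds for $n=1$ with the stated
$\gamma_1$. For $n\geqslant2$, write the unknown $\gamma_n$ in the form \eqref{gamma},
with an unknown $r_n$. Equate the coefficients of $x^{n+2-3k}$ in \eqref{rec} and divide
by
\[
 \frac{(-1)^k\,(n+1)!}{3^k\,k!\,(n+2-3k)!\;s_{n+1}s_n\cdots s_{n+1-2k}} .
\]
This shows, term by term, that \eqref{rec} is equivalent to
\begin{equation}\label{key}
 (n+2)\,s_{n+1-2k}=(n+2-3k)\,s_{n+1}+3k\,r_n,\qquad 0\leqslant3k\leqslant n+2 .
\end{equation}

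Suppose that $\{r_n\}$ is arithmetic on each parity class and that $s_n=r_{3n+1}$. Then
\eqref{key} holds, because the indices $3n+4-6k$, $3n+4$ and $n$ have the same parity and
\[
 (n+2)(3n+4-6k)=(n+2-3k)(3n+4)+3kn .
\]
If no $r_n$ is zero, then no $\gamma_n$ is zero and we have a $2$-OPS.

Conversely, suppose that \eqref{key} holds with all $r_n\neq0$. Its right-hand side is
affine in $k$. Taking $k=0,1,2$, we see that $s_{n+1},s_{n-1},s_{n-3}$ are in arithmetic
progression for every $n\geqslant4$. Hence $s_n=\hat r_{3n+1}$ for a sequence
$\{\hat r_n\}_{n\geqslant2}$ which is arithmetic on each parity class. By the previous
paragraph, \eqref{key} also holds with $\hat r_n$ in place of $r_n$, and $k=1$ gives
$r_n=\hat r_n$. So $\{r_n\}$ is admissible.
\end{proof}

From now on, whenever $\{r_n\}$ is admissible, $s_n$ stands for $r_{3n+1}$, and we say
that the $2$-OPS \eqref{explicit} \emph{belongs to} $\{r_n\}$.

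\section{Threefold symmetric Hahn-classical $2$-orthogonal polynomial
sequences}\label{sec:Hahn}

\begin{definition}
A $2$-OPS $\{P_n\}_{n\geqslant0}$ is \emph{Hahn-classical} if the polynomials
$Q_n=P_{n+1}'/(n+1)$, $n\geqslant0$, also form a $2$-OPS.
\end{definition}

Threefold symmetry passes from $\{P_n\}$ to $\{Q_n\}$. In the Hahn-classical case
$\{Q_n\}$ thus satisfies a relation \eqref{rec}, whose coefficients we call
$\widetilde\gamma_n$. The classification is the following result.

\begin{theorem}\label{thm:main}
For a threefold symmetric $2$-OPS $\{P_n\}_{n\geqslant0}$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\{P_n\}_{n\geqslant0}$ is Hahn-classical.
\item[\rm(b)] For each $n\geqslant3$, $P_n-Q_n$ is a constant multiple of $Q_{n-3}$.
\item[\rm(c)] $\{P_n\}_{n\geqslant0}$ belongs to an admissible sequence
$\{r_n\}_{n\geqslant2}$.
\end{enumerate}
When they hold, $\{Q_n\}_{n\geqslant0}$ belongs to $\{r_{n+3}\}_{n\geqslant2}$, the
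constant in {\rm(b)} is $(n-2)\gamma_{n-1}-n\widetilde\gamma_{n-2}$, and
\begin{equation}\label{gammatilde}
 \widetilde\gamma_n=\frac{n(n+1)\,r_{n+3}}{s_ns_{n+1}s_{n+2}},\qquad n\geqslant1 .
\end{equation}
\end{theorem}

\begin{proof}
Differentiating $P_{n+1}=xP_n-\gamma_{n-1}P_{n-2}$ gives
\begin{equation}\label{diff}
 P_n-Q_n+n\,(xQ_{n-1}-Q_n)=(n-2)\gamma_{n-1}Q_{n-3},\qquad n\geqslant3 .
\end{equation}

(a) $\Rightarrow$ (b). Insert $xQ_{n-1}-Q_n=\widetilde\gamma_{n-2}Q_{n-3}$ in
\eqref{diff}. This also gives the constant.

(b) $\Rightarrow$ (c). By \eqref{diff}, $xQ_{n-1}-Q_n$ is a multiple of $Q_{n-3}$ as well,
and hence so is $xQ_{n-1}-P_n$. We write this as
\begin{equation}\label{ladder}
 P_n=xQ_{n-1}-(n-1)(n-2)\,c_nQ_{n-3},\quad\text{that is,}\quad
 xP_n'-nP_n=n(n-1)\,c_nP_{n-2}' .
\end{equation}
Put
\[
 P_n(x)=\sum_{0\leqslant3k\leqslant n}\frac{(-1)^k\,n!}{3^k\,k!\,(n-3k)!}\,a_{n,k}\,x^{n-3k},
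 \qquad a_{n,0}=1 .
\]
The coefficient of $x^{n-3k}$ in \eqref{ladder} gives $a_{n,k}=c_na_{n-2,k-1}$ for
$k\geqslant1$, so that $a_{n,k}=c_nc_{n-2}\cdots c_{n-2k+2}$. By \eqref{ends},
$a_{3m,m}=c_{3m}\cdots c_{m+2}$ is nonzero for all $m\geqslant1$, so no $c_n$ vanishes. We
can therefore define $s_1=1$ and $s_2,s_3,\dots$ by $s_{n-1}s_{n-2}=1/c_n$. Then
$P_n=P_n(\cdot;s)$, and Lemma~\ref{lem:key} gives (c).

(c) $\Rightarrow$ (a). Differentiating \eqref{explicit} term by term shows that
$Q_n=P_n(\cdot;\tilde s)$ with $\tilde s_n=s_{n+1}=r_{(3n+1)+3}$. The shifted sequence
$\{r_{n+3}\}_{n\geqslant2}$ is admissible, so Lemma~\ref{lem:key} gives (a) and
\eqref{gammatilde}.
\end{proof}

\begin{remark}
It is enough to assume the symmetry for $\{Q_n\}$. In that case $P_n$ contains only the
powers $x^{n-3k}$ and a constant. Differentiating \eqref{favard} adds
$n\beta_nQ_{n-1}+(n-1)\alpha_nQ_{n-2}$ to the right-hand side of \eqref{diff}. For
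$n\geqslant3$ the coefficients of $x^{n-1}$ and $x^{n-2}$ give $\beta_n=\alpha_n=0$, and
then $P_n$ is symmetric by \eqref{diff}. Finally, \eqref{favard} with $n=3,4$ gives
$P_1=x$ and $P_2=x^2$.
\end{remark}

The moments are found by a standard device for hypergeometric polynomials.

\begin{corollary}\label{cor:moments}
If $\{P_n\}_{n\geqslant0}$ belongs to $\{r_n\}_{n\geqslant2}$, then for $j=0,1$ and
$n\geqslant0$
\begin{equation}\label{moments}
 (u_j)_{3n+j}=\frac{(3n+j)!}{3^n\,n!\;s_{j+1}s_{j+2}\cdots s_{j+2n}},
\end{equation}
and all other moments of $u_j$ are zero.
\end{corollary}

\begin{proof}
Let $L$ be the functional with these moments. Then $\langle L,P_j\rangle=1$, and
$\langle L,P_N\rangle=0$ if $N\not\equiv j\pmod 3$. If $N=3n+j$ with $n\geqslant1$, then
\eqref{explicit} gives
\[
 \langle L,P_N\rangle=\frac{N!}{3^n\,n!\;s_{j+1}\cdots s_{N-1}}
 \sum_{k=0}^n(-1)^k\binom nk\prod_{i=1}^{n-1}s_{j+2n+i-2k}.
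\]
Each of the $n-1$ factors in the product is affine in $k$. The sum is thus an $n$th
difference of a polynomial of degree less than $n$, and it vanishes. Hence $L=u_j$.
\end{proof}

We now pass to the parameters used in \cite{DM92,LVA}. For admissible $\{r_n\}$ put
$\vartheta_n=r_{n+3}/r_{n+1}$, $n\geqslant1$, and $\vartheta_0=1$. Then
\begin{equation}\label{AP}
 r_{n+1+2m}=r_{n+1}\bigl(1+m(\vartheta_n-1)\bigr),\qquad n\geqslant1,\quad m\geqslant0,
\end{equation}
and consequently
\begin{equation}\label{theta}
 \vartheta_{2m+i}=\frac{1+(m+1)(\vartheta_i-1)}{1+m(\vartheta_i-1)},\qquad
 i=1,2,\quad m\geqslant0 .
\end{equation}
By \eqref{AP}, an admissible sequence amounts to a choice of $r_2,r_3\neq0$ and of
\begin{equation}\label{regular}
 \vartheta_1,\vartheta_2\notin\Bigl\{\frac{m-1}{m}:\ m\geqslant1\Bigr\}.
\end{equation}
Each denominator in \eqref{explicit} has as many factors of even index as of odd index.
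So $r_2$ and $r_3$ enter only through their product, which is fixed by
$2/\gamma_1=r_4r_7=\vartheta_1(2\vartheta_2-1)r_2r_3$. Thus every $\gamma_1\neq0$ and
every pair \eqref{regular} define one Hahn-classical sequence, and by
Theorem~\ref{thm:main} all the threefold symmetric ones arise in this way. Formula
\eqref{gammatilde} becomes $\widetilde\gamma_n=\frac{n}{n+2}\vartheta_n\gamma_{n+1}$.

\begin{theorem}\label{thm:char}
Let $\{P_n\}_{n\geqslant0}$ be a threefold symmetric $2$-OPS and put $g=2/\gamma_1$. Let
$\vartheta_1,\vartheta_2$ satisfy \eqref{regular}, and define $\vartheta_n$ by
\eqref{theta}, with $\vartheta_0=1$. Each of the following statements holds if and only if
$\{P_n\}_{n\geqslant0}$ is the Hahn-classical sequence with parameters
$\gamma_1,\vartheta_1,\vartheta_2$.
\begin{enumerate}
\item[\rm(i)] For $n\geqslant0$,
\[
 \gamma_{n+2}=\frac{n+3}{n+1}\;\frac{1+n(\vartheta_n-1)}{1+(n+4)(\vartheta_{n+1}-1)}\;
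 \gamma_{n+1}.
\]
\item[\rm(ii)] The functionals satisfy the Pearson equation
\[
 \left(\begin{bmatrix}\vartheta_1&(1-\vartheta_1)x\\ g(1-\vartheta_2)x^2&2\vartheta_2-1
 \end{bmatrix}\begin{bmatrix}u_0\\u_1\end{bmatrix}\right)'
 +\begin{bmatrix}0&1\\gx&0\end{bmatrix}\begin{bmatrix}u_0\\u_1\end{bmatrix}=0 .
\]
\item[\rm(iii)] With
$\phi(x)=\vartheta_1(2\vartheta_2-1)-g(\vartheta_1-1)(\vartheta_2-1)x^3$, we have
\[
 G\coloneqq(\phi u_0)''+g(\vartheta_1+\vartheta_2-2)(x^2u_0)'+g(\vartheta_1-2)xu_0=0 .
\]
In addition, $xu_1'=2u_0'$ if $\vartheta_1=2$, while if $\vartheta_1\neq2$,
\[
 F\coloneqq\phi u_0'-g(\vartheta_1-1)(2\vartheta_2-3)x^2u_0
 -(\vartheta_1-2)(2\vartheta_2-1)u_1=0 .
\]
\item[\rm(iv)] We have $\vartheta_1=3(\gamma_1+\gamma_2)/(4\gamma_2)$ and, for each
$n\geqslant1$, the polynomial $y=P_n$ solves
\begin{equation}\label{ode}
 b_ny'''=(\Theta-n)\bigl(1+(\vartheta_n-1)\Theta\bigr)
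 \bigl(\vartheta_{n+1}+(\vartheta_{n+1}-1)\Theta\bigr)y,
\end{equation}
where $\Theta=x\frac{\mathrm d}{\mathrm dx}$ and
$b_n=\frac{\gamma_n}{n(n+1)}\prod_{i=n-1}^{n+1}\bigl(1+i(\vartheta_i-1)\bigr)$.
\end{enumerate}
\end{theorem}

Equation \eqref{ode} is the third order equation of \cite{DM97,LVA} in factored form.

\begin{proof}
Let $\{P_n^*\}$ be the Hahn-classical sequence with the given parameters, and let it belong
to $\{r_n\}$. We show that $\{P_n^*\}$ satisfies each statement, and that each statement
determines the sequence. By \eqref{AP},
\begin{equation}\label{sr}
 1+n(\vartheta_n-1)=\frac{s_n}{r_{n+1}}\quad(n\geqslant1),\qquad
 1+(n+4)(\vartheta_{n+1}-1)=\frac{s_{n+3}}{r_{n+2}}\quad(n\geqslant0).
\end{equation}

(i) By \eqref{sr}, this is the quotient of two consecutive numbers \eqref{gamma}. It
determines all $\gamma_n$ from $\gamma_1$.

(ii) Put $p=\vartheta_1-1$ and $q=\vartheta_2-1$, and let $E_1,E_2$ be the two components
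of the left-hand side. Then
\begin{align*}
 \langle E_1,x^n\rangle&=(1+np)\,(u_1)_n-n(1+p)\,(u_0)_{n-1},\\
 \langle E_2,x^n\rangle&=g(1+nq)\,(u_0)_{n+1}-n(1+2q)\,(u_1)_{n-1}.
\end{align*}
Here $1+np=r_{2n+2}/r_2$ and $1+nq=r_{2n+3}/r_3$ are nonzero. So $E_1=E_2=0$ determines
all the moments from $(u_0)_0=1$, and hence it determines the $2$-OPS. For $\{P_n^*\}$ all
the terms above vanish, except when $n=3m+1$ in the first line and $n=3m+2$ in the second.
Since $g=s_1s_2$, these two cases require
\[
 s_{2m+1}(u_1)_{3m+1}=(3m+1)s_1(u_0)_{3m},\qquad
 s_1s_{2m+2}(u_0)_{3m+3}=(3m+2)(u_1)_{3m+1},
\]
which is true by \eqref{moments}.

(iii) This is (ii) after an elimination. Expanding the derivatives, we have
\[
 E_1=(1+p)u_0'-pxu_1'+(1-p)u_1,\qquad E_2=-gqx^2u_0'+g(1-2q)xu_0+(1+2q)u_1',
\]
and, for every value of $\vartheta_1$,
\[
 F=(1+2q)E_1+pxE_2,\qquad G=F'+(p-1)E_2 .
\]
If $p\neq1$, then $F=G=0$ is equivalent to $E_1=E_2=0$, because $1+2q\neq0$. If $p=1$, the
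equation $xu_1'=2u_0'$ is $E_1=0$, and it makes $G=(xE_2)'$. Then $G=0$ is equivalent to
$xE_2=0$, and so to $E_2=0$, because $\langle E_2,1\rangle=g(u_0)_1=0$.

(iv) The condition on $\vartheta_1$ is the case $n=0$ of (i), so it says that $\gamma_2$
has the same value as for $\{P_n^*\}$. By \eqref{AP}, the operator on the right of
\eqref{ode} multiplies $x^m$ by $(m-n)\,r_{n+1+2m}\,r_{n+4+2m}/(r_{n+1}r_{n+2})$. For
$y=\sum_ky_kx^{n-3k}$, equation \eqref{ode} therefore reads
\begin{equation}\label{odecoef}
 r_{n+1}r_{n+2}\,b_n\,\frac{(n-3k+3)!}{(n-3k)!}\,y_{k-1}=-3k\,s_{n-2k}s_{n-2k+1}\,y_k,
 \qquad 3\leqslant3k\leqslant n .
\end{equation}
For $\{P_n^*\}$ we have $r_{n+1}r_{n+2}b_n=1$ by \eqref{gamma} and \eqref{sr}, and then
\eqref{odecoef} is the quotient of two consecutive terms of \eqref{explicit}. Conversely,
$b_n/\gamma_n$ is a nonzero number depending only on $n,\vartheta_1,\vartheta_2$, and
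$y_1=-(\gamma_1+\dots+\gamma_{n-2})$ by \eqref{ends}. So the case $k=1$ of \eqref{odecoef}
determines $\gamma_3,\gamma_4,\dots$ successively from $\gamma_1$ and $\gamma_2$.
\end{proof}

Multiplying either of the two progressions by $a^3\neq0$ replaces $P_n(x)$ by
$a^{-n}P_n(ax)$. Up to a scaling of the variable we may thus normalize each progression
separately, and each one is either constant or not. This leaves four families, which we
name and normalize as in \cite{LVA}:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|cc|cc}
 \text{Case}&r_{2m}&r_{2m+1}&s_{2m+1}&s_{2m}&\vartheta_1&\vartheta_2\\ \hline
 \mathrm A&1&1&1&1&1&1\\
 \mathrm B_1&m+\mu&3&3m+\mu+2&3&\frac{\mu+2}{\mu+1}&1\\
 \mathrm B_2&3&m+\rho&3&3m+\rho&1&\frac{\rho+2}{\rho+1}\\
 \mathrm C&m+\mu&m+\rho&3m+\mu+2&3m+\rho&\frac{\mu+2}{\mu+1}&\frac{\rho+2}{\rho+1}
\end{array}
\]
Admissibility means $\mu,\rho\notin\{-1,-2,\dots\}$. No two of these sequences are related
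by a scaling, since by (i) the invariants $\gamma_2/\gamma_1$ and $\gamma_3/\gamma_2$
determine $\vartheta_1$ and $\vartheta_2$. The shift $r_n\mapsto r_{n+3}$ shows that
differentiation acts by
\[
 \mathrm A\mapsto\mathrm A,\qquad \mathrm B_1(\mu)\mapsto\mathrm B_2(\mu+2),\qquad
 \mathrm B_2(\rho)\mapsto\mathrm B_1(\rho+1),\qquad
 \mathrm C(\mu,\rho)\mapsto\mathrm C(\rho+1,\mu+2).
\]
In Case C, formula \eqref{moments} becomes
\begin{equation}\label{poch}
 (u_j)_{3n+j}=\frac{(j+\frac13)_n\,(\frac23)_n}{(j+\frac{\mu+2}{3})_n\,(1+\frac\rho3)_n},
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. The same formula holds in Cases $\mathrm B_1$ and
$\mathrm B_2$ once the factor containing the absent parameter is deleted.

\begin{theorem}\label{thm:weights}
Take any of the four families with $\vartheta_1,\vartheta_2\geqslant1$, that is, with
$\mu>-1$ and $\rho>-1$ whenever these occur. Put $b=1$ in Case {\rm C} and $b=\infty$
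otherwise. Then all $\gamma_n>0$, all the zeros lie on the star
$\bigcup_{l=0}^2\omega^l[0,b)$, and for every polynomial $f$
\begin{equation}\label{star}
 \langle u_j,f\rangle=\frac13\sum_{l=0}^2\omega^{-jl}\int_0^bf(\omega^lx)\,\U_j(x)\dd x,
 \qquad j=0,1,
\end{equation}
where the weights $\U_j$ are those of Propositions~\ref{prop:A}, \ref{prop:B} and
\ref{prop:C}.
\end{theorem}

\begin{proof}
All $r_n$ are positive, and hence so are all $\gamma_n$. The zeros are located by
Proposition~\ref{prop:zeros} and, in Case C, Proposition~\ref{prop:disc}. For $f(x)=x^m$
the sum over $l$ in \eqref{star} vanishes unless $m\equiv j\pmod3$. So \eqref{star}
reduces to
\begin{equation}\label{check}
 \int_0^bx^{3n+j}\,\U_j(x)\dd x=(u_j)_{3n+j},\qquad n\geqslant0,
\end{equation}
which is verified case by case below. All the integrals converge, since each weight is
bounded near $0$, and either decays exponentially ($b=\infty$) or is integrable at $b=1$.
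\end{proof}

\begin{remark}
In \cite{LVA} the weights are described as solutions of the equations in (iii), with
$\int_0^b\U_0\dd x=1$ and with no boundary terms at $b$. We do not need this criterion,
but it also follows from \eqref{check}. Integrate the second order equation against
$x^{3n+2}$ and the other equation against $x^{3n+1}$. No boundary terms arise at $0$, so
both sides of \eqref{check} obey the same recursions. These have a unique normalized
solution, because the coefficient of $(u_0)_{3n+3}$ in $\langle G,x^{3n+2}\rangle$ is
$-g(1+(3n+1)p)(1+(3n+2)q)\neq0$.
\end{remark}

\subsection{Case A}

Here $\gamma_n=n(n+1)$ and $(u_j)_{3n+j}=(3n+j)!/(3^nn!)$.

\begin{proposition}\label{prop:A}
In Case {\rm A}, \eqref{check} holds with $\U_0=3\Ai$ and $\U_1=-3\Ai'$, where $\Ai$ is
the Airy function.
\end{proposition}

\begin{proof}
For $j=0$, take $z=3n+1$ in \cite[(9.10.17)]{DLMF}:
\[
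 \int_0^\infty x^{z-1}\Ai(x)\dd x=\frac{\Gamma(z)}{3^{(z+2)/3}\,\Gamma(\frac{z+2}{3})},
 \qquad z>0 .
\]
One integration by parts then gives the case $j=1$.
\end{proof}

The factor $3$, which is omitted in \cite{LVA}, is needed because
$\int_0^\infty\Ai(x)\dd x=\frac13$.

\subsection{Cases $\mathrm B_1$ and $\mathrm B_2$}

Put $a=j+\frac\mu3$ in Case $\mathrm B_1$ and $a=\frac{\rho+1}{3}$ in Case $\mathrm B_2$.
In both cases the denominator in \eqref{poch} is $(a+\frac23)_n$.

\begin{proposition}\label{prop:B}
In Case $\mathrm B_1$ with $\mu>-1$ and in Case $\mathrm B_2$ with $\rho>-1$,
\eqref{check} holds with
\[
 \U_j(x)=\frac{3\,\Gamma(a+\frac23)}{\Gamma(j+\frac13)\Gamma(\frac23)}\;
 x^{2j}\,\e^{-x^3}\,\mathbf U\bigl(a,j+\tfrac23;x^3\bigr),
\]
where $\mathbf U$ is the confluent hypergeometric function of the second kind.
\end{proposition}

\begin{proof}
Substitute $t=x^3$ and use \cite[(7.621.6)]{GR},
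\[
 \int_0^\infty t^{z-1}\e^{-t}\,\mathbf U(a,c;t)\dd t
 =\frac{\Gamma(z)\Gamma(z-c+1)}{\Gamma(a+z-c+1)},\qquad z>\max(0,c-1),
\]
with $z=n+j+\frac13$ and $c=j+\frac23$. Then $z-c+1=n+\frac23$, and the result is
\eqref{poch}. The weight is bounded near $0$ because
$\mathbf U(a,j+\frac23;t)=O(t^{-2j/3})$ as $t\to0$.
\end{proof}

\subsection{Case C}

Put $a=j+\frac\mu3$, $a'=\frac{\rho+1}{3}$ and $\sigma=\frac{\mu+\rho+2}{3}$. The
denominator in \eqref{poch} is now $(a+\frac23)_n(a'+\frac23)_n$.

\begin{proposition}\label{prop:C}
In Case {\rm C} with $\mu,\rho>-1$, \eqref{check} holds with
\[
 \U_j(x)=\frac{3\,\Gamma(a+\frac23)\Gamma(a'+\frac23)}
 {\Gamma(j+\frac13)\Gamma(\frac23)\Gamma(\sigma)}\;
 x^{2j}(1-x^3)^{\sigma-1}\,{}_2F_1(a,a';\sigma;1-x^3).
\]
\end{proposition}

\begin{proof}
Substitute $t=x^3$ and use \cite[(7.512.4)]{GR},
\[
 \int_0^1t^{z-1}(1-t)^{\sigma-1}\,{}_2F_1(a,a';\sigma;1-t)\dd t
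 =\frac{\Gamma(\sigma)\Gamma(z)\Gamma(z+\sigma-a-a')}
 {\Gamma(z+\sigma-a)\Gamma(z+\sigma-a')},
\]
valid when $\sigma$, $z$ and $z+\sigma-a-a'$ are positive. We have $\sigma>0$, and for
$z=n+j+\frac13$ we have $z+\sigma-a-a'=n+\frac23$. The result is \eqref{poch}. Since
$\sigma-a-a'=\frac13-j$, the hypergeometric factor is $O(t^{-2j/3})$ as $t\to0$, so the
weight is bounded near $0$.
\end{proof}

It remains to show that the bounded star contains the zeros. The argument is of the kind
familiar from chain sequences \cite{Chi}.

\begin{proposition}\label{prop:disc}
In Case {\rm C} with $\mu,\rho>-1$, no $P_n$ has a zero in $|x|\geqslant1$.
\end{proposition}

\begin{proof}
Here $s_n=r_{n+1}+n$, so the numbers $h_n=n/s_n$ lie in $(0,1)$. Formulas
\eqref{gammatilde} and \eqref{ladder} become
\[
 Q_{n+2}=xQ_{n+1}-h_nh_{n+1}(1-h_{n+2})Q_{n-1},\qquad
 P_{n+2}=xQ_{n+1}-h_nh_{n+1}Q_{n-1},\qquad n\geqslant1 .
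\]
Let $|x|\geqslant1$. The inequality $|Q_n(x)|>h_n|Q_{n-1}(x)|$ holds for $n=1,2$. If it
holds for $n$ and $n+1$, then $|Q_{n+1}(x)|>h_nh_{n+1}|Q_{n-1}(x)|$. The first relation
then gives the inequality for $n+2$, and the second gives $P_{n+2}(x)\neq0$. The
polynomials $P_0,P_1,P_2$ clearly do not vanish at $x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:weights}. The weights in Cases
$\mathrm B_1$, $\mathrm B_2$ and C are those found in \cite{LVA}, where the last two are
stated for $\rho>0$.

\begin{thebibliography}{99}

\bibitem{BCBR} Y. Ben Cheikh and N. Ben Romdhane, On $d$-symmetric classical
$d$-orthogonal polynomials, \emph{J. Comput. Appl. Math.} \textbf{236} (2011) 85--93.

\bibitem{BR} N. Ben Romdhane, On the zeros of $d$-symmetric $d$-orthogonal polynomials,
\emph{J. Math. Anal. Appl.} \textbf{344} (2008) 888--897.

\bibitem{BRG} N. Ben Romdhane and M. Gaied, A generalization of the symmetric classical
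polynomials: Hermite and Gegenbauer polynomials, \emph{Integral Transforms Spec. Funct.}
\textbf{27} (2016) 227--244.

\bibitem{Chi} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and
Breach, New York, 1978.

\bibitem{DM92} K. Douak and P. Maroni, Les polyn\^omes orthogonaux ``classiques'' de
dimension deux, \emph{Analysis} \textbf{12} (1992) 71--107.

\bibitem{DM95} K. Douak and P. Maroni, Une caract\'erisation des polyn\^omes
$d$-orthogonaux ``classiques'', \emph{J. Approx. Theory} \textbf{82} (1995) 177--204.

\bibitem{DM97} K. Douak and P. Maroni, On $d$-orthogonal Tchebychev polynomials, II,
\emph{Methods Appl. Anal.} \textbf{4} (1997) 404--429.

\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and
Products}, 7th ed., Academic Press, 2007.

\bibitem{Lima} H. Lima, Multiple orthogonal polynomials associated with branched continued
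fractions for ratios of hypergeometric series, arXiv:2208.03539.

\bibitem{LL1} H. Lima and A. Loureiro, Multiple orthogonal polynomials associated with
confluent hypergeometric functions, arXiv:2001.06820.

\bibitem{LL2} H. Lima and A. Loureiro, Multiple orthogonal polynomials with respect to
Gauss' hypergeometric function, arXiv:2012.13913.

\bibitem{LVA} A. F. Loureiro and W. Van Assche, Threefold symmetric Hahn-classical
multiple orthogonal polynomials, \emph{Anal. Appl.} \textbf{18} (2020) 271--332;
arXiv:1901.01121.

\bibitem{Mar89} P. Maroni, L'orthogonalit\'e et les r\'ecurrences de polyn\^omes d'ordre
sup\'erieur \`a deux, \emph{Ann. Fac. Sci. Toulouse Math.} (5) \textbf{10} (1989)
105--139.

\bibitem{MZ1} M. Mesk and M. B. Zahaf, A new characterization of ultraspherical, Hermite,
and Chebyshev polynomials of the first kind, arXiv:1605.05181.

\bibitem{MZ2} M. Mesk and M. B. Zahaf, On a class of polynomials generated by
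$F(xt-R(t))$, arXiv:1703.03314.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\texttt{https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
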